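# Pattern-avoiding ascent sequences and two stacks in series: the remaining machines of length three

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let Σ be a set of permutation patterns. The *Σ-machine* of Cerbai, Claesson and Ferrari [7] passes a permutation through two stacks in series. The first stack, read from top to bottom, must avoid Σ, and the second must avoid 21. Each stack pushes whenever it may and pops otherwise. Let Sortₙ(Σ) be the set of permutations of length n that the machine sorts.

**Previous results.** Three of the six patterns of length three have been enumerated: 321 and 123 in [7], and 132 in [8]. To my knowledge the cases 213, 231 and 312 are open (see [1, 5]). Cerbai [5] singles out 231 as likely the hardest. There are also three conjectures.

* Cerbai, Claesson and Ferrari conjectured that Sortₙ(312) is equinumerous with the 201-avoiding ascent sequences of length n (see [10, Conjecture 10.1]).
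* Guttmann and Kotěšovec [13] guessed, from series data, a cubic equation for the generating function of those sequences.
* Baril, Cerbai, Khalil and Vajnovszki [2] conjectured that |Sortₙ(132,213)| = |Sortₙ(213,312)|. This is listed as open in [1].

We enumerate the three remaining machines and prove all three conjectures.

An *ascent sequence* is a word of nonnegative integers, starting with 0, in which each letter is at most one more than the number of ascents before it. A *Fishburn permutation* has no i<j with π_j+1=π_i<π_{i+1}. Throughout, **s=1−t**.

**Theorem 1.** The following are equinumerous: Sortₙ(312), the 201-avoiding ascent sequences of length n, and the 3412-avoiding Fishburn permutations of length n.

The third family was suggested by Cerbai [5].

**Theorem 2.** Let A=1+t+2t²+5t³+15t⁴+⋯ be their common generating function, and put
$$Y=12st^3A+1+18t-45t^2+26t^3+t^4 .$$
Then 4Y³−3P₈Y−P₁₂=0, where
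$$P_8=(1-t+t^2)(1+229t+270t^2-1695t^3+1430t^4-235t^5+t^6),$$
$$\begin{aligned}P_{12}={}&1-522t-8955t^2+37950t^3-70998t^4+131562t^5-253239t^6\\&+316290t^7-218058t^8+80090t^9-14631t^{10}+510t^{11}+t^{12}.\end{aligned}$$
Moreover |Sortₙ(312)| ∼ Cμⁿn^{−9/2}, where C>0 and μ=7.29589… is the largest root of μ³−8μ²+5μ+1.

This is the cubic of [13], with Y=(1−t)y₂ in the notation used there.

**Theorem 3.** The series B=∑_{n≥0}|Sortₙ(231)|tⁿ=1+t+2t²+6t³+23t⁴+102t⁵+⋯ satisfies
$$t^3B^5+t^2(3-8t)B^4+t(3-t+16t^2)B^3+(1-23t-12t^2)B^2+(48t-3)B+2-27t=0 .$$

**Theorem 4.** Define power series by θ=1+tθ³ and V=3θ−θ²−1. Let Φ=∑_{n≥1}|Sortₙ(Σ)|t^{n−1}.

(a) For Σ={213}, we have sΦ(Φ−1)=(V+1)(sΦ−1). Thus Φ=1+2t+5t²+16t³+62t⁴+⋯.

(b) For both Σ={132,213} and Σ={213,312}, we have stΦ²+1=sV(1+tΦ). Thus Φ=1+2t+5t²+16t³+61t⁴+⋯ in both cases.

Each equation determines its series, because the constant term 1 is a simple root at t=0. In 4(b), first divide the equation by t. The proofs for the machines use generating functions and do not give explicit bijections.

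**Method.** Our block structure resembles one of Duncan and Steingrímsson [9], who use pattern-avoiding ascent sequences as models for other objects. They encode a permutation by recording the block of consecutive values to which each letter belongs. This gives the 101-avoiding ascent sequences, which are the noncrossing partitions.

A 312-sortable permutation has such a noncrossing block structure, together with data on how the blocks interleave. The nesting of the blocks yields two commuting operators. These satisfy a relation that also cancels the kernel of the functional equation for 201-avoiding ascent sequences. The same nesting handles the other machines.

The commutation relation is of the kind studied by Fomin and Greene [12]. Theorem 2 uses Tutte's invariant method, as developed in [3]. We also use generating trees and the standard kernel and quadratic methods [11].

## 2. Appending a letter

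Let Σ consist of patterns of length three. Stop the first stack just after the last letter of π has been pushed. Let S be its content from bottom to top, and let R be the reverse of its output so far. The complete output of the first stack is the reverse of SR. By Knuth's theorem, the second stack sorts exactly the 231-avoiding words. So **π is sortable if and only if SR avoids 132**.

Append a letter x to π, in any of the |π|+1 possible relative values. Write S=S′S″, where S′ is the longest prefix such that S′x avoids the reverses of the patterns in Σ. The new pair is (S′x, S″R). Deleting x from S′xS″R gives SR, so the sortable permutations form a tree under appending.

Suppose π is sortable. Considering the three roles x could play in a 132, we see that πx is sortable if and only if

1. S′x avoids 132;
2. no letter r of S″R satisfies min S′<r<x;
3. the letters of S″R that exceed x increase.

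We call these conditions C1–C3. In a 132-avoiding word, the letters that follow and exceed a given letter increase. Hence C3 is automatic if x>min S′, or if S″R starts with a letter below x.

The *slack* is the largest a such that the letters of R above min S, together with the a largest letters below min S, form an increasing subsequence of R. Two facts follow directly.

* **(F1)** Suppose x<min S is pushed without popping, and g letters lie between x and min S. Then πx is sortable if and only if g≤a. The new slack is a−g.
* **(F2)** If R starts with r<min S, the slack is the number of letters in [r, min S).

We describe each tree by labels and a rule listing the labels of the children. A *walk* is a sequence of steps of the rule, and each step has weight t.

## 3. The 312-machine

### The rule

Here S avoids 213 and 132. Therefore S=B₁⋯B_k, where each block B_j is increasing and B₁>⋯>B_k. For 2≤j≤k, let c_j count the letters of π in [min B_j, min B_{j−1}). The label is (c₂,…,c_k; a), and we put c_{k+1}=a. The permutation 1 has label ( ;0).

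**Lemma 5.** The children of (c₂,…,c_k; a) are given by:

* a *push*, to (c₂,…,c_k,g+1; a−g), for each 0≤g≤a;
* a step E_j, to (c₂,…,c_{j−1},c_j+1; c_{j+1}), for each 2≤j≤k;
* a step E₁, to ( ;c₂).

*Proof.* If x<min S, nothing is popped and F1 applies.

Otherwise let j be least with x>min B_j. The word B₁⋯B_jx avoids 213. If j<k, the letters min B_j, min B_{j+1}, x form a 213. So S′=B₁⋯B_j.

Conditions C1 and C2 force x to lie immediately above max B_j. This choice satisfies C1–C3, since a later letter lying between two letters of B_j would give a 132 in SR. If j=k, the slack is unchanged. If j<k, it becomes c_{j+1} by F2. ∎

Extending a block pops all younger blocks. So if we number the blocks in order of creation and record the block that each letter joins, we get a 101-avoiding ascent sequence, as in [9]. We now use this nesting.

### Two commuting operators

Let T_{m,n} count the walks from ( ;m) to ( ;n) whose last step is their only step E₁. Identify a column vector (φ_m) with ∑φ_m z^m∈ℚ[[t,z]]. Let **1**=1/(1−z) be the all-ones vector, and let U be multiplication by z.

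Every walk can be extended by E₁ in exactly one way. Hence the walks from ( ;m) with exactly r−1 steps E₁ are counted by t⁻¹(T^r**1**)_m.

A walk counted by T_{m,n} is either the single step E₁ or has three parts:

* a push to (g+1; m−g);
* a walk without E₁;
* a final E₁.

After a shift of indices, the middle part is an arbitrary walk from ( ;m−g), its steps E₂ becoming steps E₁. If it has r−1 such steps, then n=g+r. Therefore
$$T_{m,n}=t\,\delta_{m,n}+t\sum_{g=0}^{\min(m,n-1)}(T^{\,n-g}\mathbf 1)_{m-g}.\tag{1}$$

For now let A denote the generating function of Sortₙ(312). A walk from ( ;0) without E₁ is either empty or a push followed by an arbitrary shifted walk from ( ;0). So these walks are counted by A, and (1) gives
$$T_{0,1}=t(T\mathbf 1)_0=t^2A.\tag{2}$$

All entries of T are divisible by t. By (1), T_{m,n} is divisible by t^{n−m+1} when n≥m. So T, like U, raises the total degree in t and z.

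Subtract (1) for T_{m−1,n} from (1) for T_{m,n+1}, taking T_{−1,n}=0. Only the term g=0 remains. Together with the case n=0 of (1), this gives
$$(TU-UT)z^n=t\,T^{n+1}\mathbf 1,\qquad Tz^0=tz^0 .\tag{3}$$
Hence (TU−UT)U=T(TU−UT). Equivalently, **T+U commutes with TU**.

A series in ℚ[[t,α,β]] that is symmetric in α and β is a series in t, α+β and αβ. Substitute T+U for α+β and TU for αβ, and apply the resulting operator to z⁰. This converges by the degree property. It defines a continuous ℚ[[t]]-linear map ρ from symmetric series to ℚ[[t,z]], and the kernel of ρ is an ideal.

Put
$$\Delta f=\frac{f(\alpha)-f(\beta)}{\alpha-\beta},\qquad w=(\alpha-t)(\beta-t),\qquad q=(1-\alpha)(1-\beta),$$
$$K=w(q-t)-t^2s .$$

**Lemma 6.**

(a) For f∈ℚ[[t,α]], we have ρ(Δf)=(f(z)−f(t))/(z−t).

(b) ρ(K)=0.

(c) If f∈ℚ[[t,α]] and Δf≡w mod K, then f(t)−f(0)=t³A.

*Proof.* (a) By linearity and continuity, it suffices to show that ρ(Δ((α−t)αⁿ))=zⁿ. For n=0 and n=1 this follows from Tz⁰=tz⁰. Both sides satisfy the recurrence v_{n+2}=(T+U)v_{n+1}−TUv_n.

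(b) Since 1/q=Δ(1/(1−α)), part (a) gives ρ(s/q)=**1**. Using (3) and U**1**=**1**−z⁰, we get
$$\rho(w)=(TU-UT)z^0=tT\mathbf 1=t\,\rho\Big((\alpha+\beta-1)\frac sq+1\Big)=\rho\Big(\frac{t(w+ts)}q\Big).$$
So K/q lies in the kernel of ρ, and hence so does K.

(c) The quotient (Δf−w)/K is symmetric, so ρ(Δf)=ρ(w). Set z=0. The left side becomes (f(t)−f(0))/t. The right side becomes T_{0,1}, which is t²A by (2). ∎

## 4. Proof of Theorem 1

### Ascent sequences

Consider a 201-avoiding ascent sequence with maximum M. Call a value *admissible* if it can be appended. Let p be the number of admissible values below M, and let m=asc+1−M. Call the sequence *high* if it ends in M, and *low* otherwise.

Appending v<M makes all values strictly between v and M inadmissible, and does not affect values up to v. So a low sequence ends in its largest admissible value below M. Consequently, appending a value below M never creates an ascent.

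Appending M creates an ascent exactly when the sequence is low. Appending M+j, for 1≤j≤m, creates an ascent and adds M,…,M+j−1 to the admissible values below the maximum. So the root is (0,1)_high, and the rule is
$$(p,m)\to\begin{cases}(i,m)_{\rm low}&1\le i\le p,\\ (p+j,\,m-j+1)_{\rm high}&1\le j\le m,\\ (p,m)_{\rm high}&\text{if the parent is high},\\ (p,m+1)_{\rm high}&\text{if the parent is low}.\end{cases}\tag{4}$$

### Fishburn permutations

As in [4], grow these by inserting a new maximum n+1 into a gap. The Fishburn condition forbids the gap just after π_i exactly when π_i−1 lies to its right. Avoiding 3412 forbids a gap exactly when some letter on its left exceeds both letters of an increasing pair on its right. Call the remaining gaps *active*.

Call a gap *late* if the letters to its right decrease, and *early* otherwise. Suppose there are p early and m+1 late active gaps. Call π *high* if the letters after n decrease, and *low* otherwise. If π is high, the first late gap is the one just before n, and it is active. If π is low, all late gaps lie to the right of n.

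Insert n+1 into an active gap. Then:

* gaps to the left of n+1 remain active or inactive as before;
* old gaps to its right are active exactly when they were late and active;
* the gap just after n+1 is active exactly when it is late and n lies to its left.

So the i-th early active gap yields (i,m)_low. The (j+1)-st late active gap, for 0≤j≤m, yields (p+j,m−j+1)_high. The one exception is j=0 with π high, which yields (p,m)_high. This is rule (4) with the same root, so the last two families in Theorem 1 are equinumerous.

### Comparison with the machine

Let W(x,y)∈ℚ[x,y][[t]] count nonempty 201-avoiding ascent sequences with weight tⁿx^p y^m. By (4), the low ones contribute L=tx(W(1,y)−W)/(1−x), and
$$sW=ty+(s+ty)L+\frac{txy}{y-x}\big(W-W(x,x)\big).\tag{5}$$

The lowest-degree part of K is the irreducible quadratic form αβ−tα−tβ. So K is prime in the unique factorization domain ℚ[[t,α,β]], and 𝒪=ℚ[[t,α,β]]/(K) is a domain. Comparing lowest-degree parts shows that ℚ[[t,α]] embeds in 𝒪. It also shows that series of order one, such as α−β, are nonzero in 𝒪. We work in the fraction field of 𝒪.

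Substitute
$$x=\frac1{1-\alpha},\qquad y=\frac{s}{q-t}.$$
Both 1−x and y−x have order one. We have
$$w=t^2y,\qquad s+ty=qy,\qquad \frac{x}{1-x}=-\frac1\alpha .\tag{6}$$
Also
$$\frac{txy}{y-x}=\frac{ts}{(1-\alpha)(\beta-t)+t}=\frac{(1-\beta)(\alpha-t)}{\alpha},$$
where the last equality, cleared of denominators, is K=0.

Multiply (5) by α and collect the terms in W(x,y). Their coefficient is
$$s\alpha-ts-w-(1-\beta)(\alpha-t)=0 .$$
Dividing the remaining terms by q gives
$$(\alpha-t)\,x\,W(x,x)=\frac{ty}{q}\,\alpha-ty\,W(1,y).$$
Exchanging α and β fixes y and q, so Δ of the left side is ty/q. Also Δx=1/q. Therefore the series
$$F(\alpha)=x\big(s+(\alpha-t)W(x,x)\big)\in\mathbb Q[[t,\alpha]]$$
satisfies
$$\Delta F=(s+ty)/q=y\quad\text{in }\mathcal O.\tag{7}$$
Lemma 6(c), applied to t²F, gives
$$F(t)-F(0)=tA.\tag{8}$$
From the definition, F(t)=1 and F(0)=s−tW(1,1). Hence A=1+W(1,1). ∎

## 5. Proof of Theorem 2

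Call an element f of the fraction field of ℚ[[t,α]] an *invariant* if Δf=0 in the fraction field of 𝒪. We construct two invariants and compare them.

### A rational invariant

Put X=−s²t²/(α−t) and
$$J_1=X+s^2\alpha^2+s(t^2-s)\alpha,\qquad J_2=\frac{t^2}{\alpha^2}-\frac{t(t^2+s)}{\alpha},$$
$$J_3=\frac{s^2t^2}{(1-\alpha)^2}+\frac{st(t^2-t-1)}{1-\alpha}.$$
Write v=s+ty. The relations w=t²y and q=v/y from (6) give
$$\alpha+\beta=\frac{(y-1)(s+t^2y)}{sy},\qquad \alpha\beta=\frac{t(y-1)v}{sy}.$$
Substituting these expressions yields
$$\Delta J_1=st^2y,\qquad \Delta J_2=\frac{ts^3y}{v^2},\qquad \Delta J_3=-st^2y-\frac{ts^3y}{v^2}.$$
So J=J₁+J₂+J₃+ts² is an invariant. Taylor expansion of J−X at α=t gives
$$J=X+\mu_1X^{-1}+\mu_2X^{-2}+O(X^{-3}),\tag{9}$$
where
$$\mu_1=st(1+t-6t^2+8t^3-6t^4+t^5),\qquad \mu_2=s^2t^2(2-3t-2t^3+7t^4-3t^5+t^6).$$

### A second invariant

By (7),
$$\Omega=J_1-s^2t-st^2\big(F(\alpha)-F(0)\big)$$
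is an invariant. It lies in the ring ℬ=ℚ[[t,α]][1/t, 1/(α−t)] and has a simple pole at α=t.

*Every invariant in ℬ is a polynomial in Ω over ℚ((t)), of degree equal to the order of its pole at α=t.* To see this, subtract multiples of powers of Ω to remove the pole. After multiplication by a power of t, the remainder is an invariant in ℚ[[t,α]]. By Lemma 6(a,b), it does not depend on α.

Since K vanishes at α=β=0, we may evaluate (7) there. This gives F′(0)=1, and so Ω(0)=Ω′(0)=0. Thus Ω∈α²ℬ and ΩJ∈ℬ. The invariant ΩJ has leading term X² at α=t, so
$$J=\Omega+c_0+c/\Omega\qquad\text{with }c_0,c\in\mathbb Q((t)).\tag{10}$$
Here c≠0, because J has a pole at α=0. Writing Ω=κα²+⋯ and comparing poles at α=0 gives c=t²κ. Evaluating J−Ω at α=t and using (8) gives
$$c_0=st^3A+st(2-3t).\tag{11}$$

### Determining c₀

The discriminant of K as a quadratic in β is
$$\delta(\alpha)=\zeta^2(s^2-t-s\zeta)^2-4t^2s\,\zeta(s-\zeta),\qquad \zeta=\alpha-t .$$
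So the partial derivatives of K satisfy K_β²=δ(α) and K_α²=δ(β) in 𝒪. Direct substitution gives δ(0)=t² and
$$\delta X'^2=4X^3+bX^2+2s^3t^2(s^2-t)X+s^6t^4,\tag{12}$$
where b=1−6t+15t²−10t³+t⁴.

The derivation K_β∂_α−K_α∂_β kills K, so it acts on the fraction field of 𝒪. Apply it to Ω(α)=Ω(β) and square. This shows that δΩ′² is an invariant. It lies in ℬ, so by (12)
$$\delta\Omega'^2=4\Omega^3+n_2\Omega^2+n_1\Omega+n_0 $$
for some n₀,n₁,n₂∈ℚ((t)). Expanding at α=0 gives n₀=0 and n₁=4t²κ=4c. Then (10) gives
$$\delta J'^2=\Big(4\Omega+n_2+\frac{4c}\Omega\Big)\Big(\Omega-\frac c\Omega\Big)^2=\big(4(J-c_0)+n_2\big)\big((J-c_0)^2-4c\big).\tag{13}$$

So δJ′² is a cubic Ψ(J). To find its coefficients, write δJ′²=δX′²(dJ/dX)² and use (9) and (12). Comparing the coefficients of X², X and 1 gives
$$\Psi(J)=4J^3+bJ^2+b_1J+b_0,$$
$$b_1=2s^3t^2(s^2-t)-20\mu_1,\qquad b_0=s^6t^4-4b\mu_1-28\mu_2 .$$

By (13), two roots of Ψ sum to 2c₀, so the third root is −b/4−2c₀. By (11), b+12c₀ is the series Y of Theorem 2. Hence Ψ(−(b+2Y)/12)=0, that is,
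$$4Y^3-3(b^2-12b_1)Y-(b^3-18bb_1+216b_0)=0 .$$
The two bracketed polynomials expand to P₈ and P₁₂.

### Asymptotics

We have
$$P_8^3-P_{12}^2=1728\,t(1-t)(1-8t+5t^2+t^3)^7 .$$
The only nonzero root in |t|<1 is 1/μ. Every label in Lemma 5 has at least two children, so A has radius of convergence at most 1/2. Thus 1/μ is its unique dominant singularity.

Since P₈(1/μ)≠0, exactly two roots of the cubic meet there. The third root is analytic, so Y is one of these two. Their squared difference vanishes to order 7. So locally A=f₁+(1−μt)^{7/2}f₂, with f₁ and f₂ analytic and f₂(1/μ)≠0. Singularity analysis [11, Chapter VI] gives the stated estimate. ∎

It is proved in [6] that 120-avoiding and 201-avoiding ascent sequences have the same growth rate. Theorem 2 therefore establishes the value μ for 120 as well.

## 6. Proof of Theorem 3

For the 231-machine, the stack condition is that S avoids 132. Append a letter ∞ to R, and let r be the first letter of R.

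For a letter p of SR, let D(p) be the subword of smaller letters that precede p. Because SR avoids 132, D(p) is a factor ending just before p. For the same reason, it contains every letter whose value lies between min D(p) and p. Write D(p)=D₁⋯D_d, with nonempty factors D₁>⋯>D_d and with d=d(p) as large as possible. Call these factors the *components* of D(p).

The label is (d₁,…,d_k; m), where d₁,…,d_k are the values of d on the letters of S, and m=d(r).

**Lemma 7.** The letter r exceeds the last letter of S. The children of (d₁,…,d_k; m) are

* (d₁,…,d_{j−1},i; d_j−i+1), for 1≤j≤k and 1≤i≤d_j;
* (d₁,…,d_k,i; m−i+1), for 0≤i≤m.

*Proof.* We use induction. The first claim is clear for the permutation 1.

Suppose S″ is nonempty and starts with p, the j-th letter of S. Then S′px contains 132 and S′x does not. It follows that min D(p)<x<p, and that in S′ all letters above x precede all letters below x. So x lies immediately above the last i components of D(p), for some i≥1.

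Conversely, each such x is inserted just before p, and it satisfies C1–C3 by the properties of D(p). Afterwards d(x)=i, and the new R starts with p>x. The last i components of D(p) merge with x into one, so d(p) becomes d_j−i+1.

Now suppose nothing is popped. By induction and C2, we have x<r. Also min S=min D(r). If x>min S, the preceding argument with r in place of p gives the children with 1≤i≤m.

If x<min S, then C3 holds exactly when x lies immediately below min S, because R starts with r>min S. This gives the child with i=0. ∎

Give the empty permutation the label ( ;0). Its only child is (0;1), the label of the permutation 1.

Let G_m count the walks from ( ;m), so that B=G₀. From a label with d₁=m, let Z_m count the walks that are empty or begin with a step of the first kind with j=1. This count does not depend on the rest of the label.

After the first step of a walk, cut it just before the next step with j=1, if there is one. The part in between ignores the first entry of the label. Hence
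$$G_m=1+t\sum_{i=0}^mG_{m-i+1}Z_i,\qquad Z_m=1+t\sum_{i=1}^mG_{m-i+1}Z_i .$$
So Z₀=1 and Z_m=G_m−tG_{m+1}. With Γ(x)=∑_{m≥0}G_{m+1}x^m, we obtain
$$B+x\Gamma=\frac1{1-x}+t\Gamma\big(B+(x-t)\Gamma\big).$$
Completing the square gives
$$(1-x)\big(2t(x-t)\Gamma+tB-x\big)^2=(1-x)(x-tB)^2-4t(x-t)(1-B+Bx).$$

The equation x=tB+2t(x−t)Γ(x) has a solution in tℚ[[t]], by iteration. This solution is a double root of the cubic in x on the right. So the discriminant of that cubic vanishes. The discriminant equals 16t³ times the polynomial in Theorem 3. ∎

## 7. Proof of Theorem 4

### The rules

In all three cases S avoids 312 and 132. So every letter of S after the first letter ℓ₀ is a new maximum or a new minimum. For Σ={132,213}, the new minima precede the new maxima. For Σ={213,312}, the new maxima precede the new minima.

Let ℓ₁>⋯>ℓ_k be the new minima, and let g_j count the letters strictly between ℓ_j and ℓ_{j−1}. The label is (g₁,…,g_k; a), where a is the slack. There is one exception: if Σ={132,213} and S contains a new maximum, we set a=0. The permutation 1 has label ( ;0).

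**Lemma 8.** The children of (g₁,…,g_k; a) are given by the following steps.

* **P:** (g₁,…,g_k,g; a−g), for 0≤g≤a.
* **Q_j:** (g₁,…,g_{j−1},g; g_j−g+1), for 1≤j≤k and 0≤g≤g_j.
* **H**, which depends on Σ:
  * for {213}: the same label, allowed only if all g_j are 0;
  * for {132,213}: (g₁,…,g_k; 0), allowed only if all g_j are 0;
  * for {213,312}: ( ;a) if k=0, and ( ;g₁+1) if k≥1.

*Proof.* Let x<ℓ_k. Outside the exceptional case, nothing is popped and F1 gives P. In the exceptional case, the new maxima are popped, and the new R starts with one of them. Then C3 holds exactly when x is immediately below ℓ_k, and the new slack is 0. This is P with a=0.

Let ℓ_j<x<ℓ_{j−1}. The letters ℓ₀ℓ_jx form a 312. Also x compares with the letters before ℓ_j just as ℓ_j does. So S′ is the part of S before ℓ_j, and C1–C3 hold. Fact F2 gives Q_j.

Let ℓ₀<x<max S. The first letter of S above x is not popped, so C1 fails.

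Finally let x>max S. For {213} and {132,213}, nothing is popped. No letter of R lies between ℓ₀ and max S. So C2 holds exactly when all g_j vanish and x is immediately above max S. Conditions C1 and C3 also hold. For {213,312}, exactly the new minima are popped. Then C1–C3 hold exactly when x is immediately above max S, and F2 gives the new label when k≥1. ∎

### Walks without H

Let G_m count the walks without H from ( ;m). From a label with g₁=m, let Z_m count the walks without H that are empty or begin with Q₁. Cutting as in Section 6 gives
$$G_m=1+t\sum_{g=0}^mG_{m-g}Z_g,\qquad Z_m=1+t\sum_{g=0}^mG_{m-g+1}Z_g .$$
Put G=∑G_m x^m. Eliminating ∑Z_m x^m gives
$$\big((1-x)G-1\big)\big(x-t(G-G_0)\big)=txG.\tag{14}$$
Equivalently,
$$(1-x)(2tG-x-tG_0-t)^2=(1-x)(x+tG_0+t)^2-4t(x+tG_0).$$

Let x₀∈tℚ[[t]] solve x₀+tG₀+t=2tG(x₀), and put ϑ=G(x₀). The right side and its x-derivative vanish at x₀. This gives
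$$(1-x_0)\vartheta^2=2\vartheta-1,\qquad (1-x_0)\vartheta=1+t\vartheta^2 .$$
Hence ϑ=1+tϑ³, so ϑ=θ and x₀=t²θ⁴. It follows that G₀=2θ−1−tθ⁴=V.

### The cases {213} and {132,213}

Define Ĝ_m and Ẑ_m like G_m and Z_m, but allow H. Then Φ=Ĝ₀. A first entry g₁>0 disables H, while a first entry g₁=0 has no effect on it. Therefore
$$\hat G_m=1+t\hat G_{m^*}+t\hat G_m\hat Z_0+t\sum_{g=1}^mG_{m-g}\hat Z_g,$$
$$\hat Z_m=1+t\hat G_{m+1}\hat Z_0+t\sum_{g=1}^mG_{m-g+1}\hat Z_g,$$
where m*=m for {213} and m*=0 for {132,213}.

Put (λ,κ)=(s,1) in the first case and (λ,κ)=(1,1+tΦ) in the second. Put ε=sΦ−1=t+⋯ and γ=λΦ/κ=1+ε/κ. Let M(x)=∑_{g≥1}Ẑ_g x^{g−1}.

The first recurrence gives
$$t\hat Z_0=\varepsilon/\Phi,\qquad \sum_m\hat G_mx^m=\frac{\Phi}{1-x}+\frac{t\Phi}{\kappa}\,xGM .$$
The second then becomes
$$M\cdot(x-t\gamma G+tV)=\frac{s\Phi}{1-x}-\frac{\varepsilon}{t\Phi}.$$

Let ξ∈tℚ[[t]] solve ξ=tγG(ξ)−tV. Substituting x=ξ gives 1−ξ=tsΦ²/ε. Equation (14) at x=ξ reads ((1−ξ)G(ξ)−1)(γ−1)=ξ. Hence
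$$G(\xi)=\frac{\gamma\kappa}{ts\Phi^2}-\frac\kappa\varepsilon .$$
Substituting into tV=tγG(ξ)−ξ yields
$$tV=\frac{\lambda^2}{s\kappa}-1+\frac{t\Phi(s\Phi-\lambda)}{s\Phi-1}.$$
For (λ,κ)=(s,1) this is equation (a). For (λ,κ)=(1,1+tΦ) it is equation (b).

### The case {213,312}

Let Φ_m count all walks from ( ;m), so that Φ=Φ₀. Put Θ(x)=∑_{m≥0}Φ_{m+1}x^m.

A walk either has no H, or starts with H, or consists of the following parts in order:

* a step P creating g₁=g, followed by a walk counted by G_{m−g};
* any number of steps Q₁, each lowering g₁ by some d≥0 and followed by a walk counted by G_{d+1};
* the first H, followed by an arbitrary walk from ( ;g₁+1).

Hence
$$s(\Phi+x\Theta)=G+\frac{t^2G\,\Theta}{1-t(G-V)/x}.$$
By (14), this is
$$\big(sx-t((1-x)G-1)\big)\Theta=G-s\Phi .$$

Let ξ∈tℚ[[t]] solve sξ=t((1−ξ)G(ξ)−1). Then G(ξ)=sΦ, and therefore
$$\xi=\frac{t(s\Phi-1)}{s(1+t\Phi)}\neq0 .$$
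Equation (14) at x=ξ reduces to ξ/t+V=Φ. Eliminating ξ gives stΦ²+1=sV(1+tΦ), which is equation (b). ∎
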